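# On the Hopf dual and the universal $\mathcal T$-matrix of $Fun_R(GL(V))$ for an arbitrary Hecke symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract**

Using relative norms of Hecke algebras, explicit dual bases and a doubly nondegenerate Hopf pairing are constructed for the quantum supergroup $Fun_R(GL(V))$ of any skew-invertible Hecke symmetry $R$, roots of unity included. The universal $\mathcal T$-matrix is obtained as a noncommutative binomial series. When the Hecke algebras are semisimple, this series is a sum over Young diagrams with hook-length coefficients. One formula thus covers the standard, multiparameter and nonstandard Hecke deformations of $GL(m|n)$ in every rank.

## 1. Introduction

Fronsdal and Galindo [1] showed that the representations of the quantum matrix of $Fun_{p,q}(GL(2))$ all come from one element, the dual form or universal $\mathcal T$-matrix

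$$\mathcal T=\sum_a p_a\otimes u_a,\qquad \langle p_a,u_b\rangle=\delta_{ab}. \tag{1.1}$$

Here the $p_a$ are a basis of functions and the $u_a$ are the dual functionals. Chakrabarti and Jagannathan [2] carried this over to the supergroup $GL_{p,q}(1|1)$ and derived its dual Hopf superalgebra. Fronsdal [3] treated multiparameter $GL(N)$, also at roots of unity, and reduced the standard simple quantum groups to their universal $R$-matrices (see also [4]). Dual forms are known as well for $OSp_q(1|2)$ [5] and for several inhomogeneous groups [6,7]. Duality for the multiparameter general linear supergroup is developed in [8].

For matrix quantum groups these calculations of $\mathcal T$ rest on a Gauss factorization and a carefully chosen ordering of the coordinates. Fronsdal suggested that an explicit expression might exist for all nonstandard quantum groups too [3]. Even for the Jordanian $GL(2)$, however, the matrices were obtained in [9] one representation at a time, in the absence of a dual form.

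Here we consider all quantum supergroups defined by a skew-invertible Hecke symmetry. This class contains the multiparameter $GL(m|n)$ with any parity sequence [10], the Jordanian, Cremmer–Gervais and Belavin–Drinfeld deformations [9,11], and Gurevich's symmetries that do not deform a flip [12]. We obtain three results, none of which we have seen in this generality.

1. For every value of the Hecke parameter there are explicit dual bases, with explicit product and coproduct rules for the functionals: (2.13), (3.2), (3.5) and (3.13).
2. These functionals extend to the whole Hopf superalgebra $Fun_R(GL(V))$ and separate its elements. The resulting series (3.17) reproduces every finite-dimensional corepresentation.
3. When the Hecke algebras are semisimple, $\mathcal T$ is given in terms of $(\dim V)^2$ dual generators by the hook formula (3.19).

Several ingredients are borrowed. Relative norms and their Mackey decomposition are due to Hoefsmit, Scott and Jones [13]. Realizing a quantum algebra inside a product of Schur algebras goes back to [14], and to [15] for the standard supergroup. Our dual generators obey the modified reflection equation, whose algebra is studied in [16]. The products (3.11) are the Capelli products of [17–19], known there as normally ordered differential operators. We show that they furnish the basis dual to the shifted powers of $T$. The shift is in the spirit of Majid's braided addition [20]. For central elements in the standard even case, a related orthogonality appears in [21].

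## 2. Hopf structure of $Fun_R(GL(V))$

Let $V\neq0$ be a finite-dimensional complex superspace with a homogeneous basis, and let $|i|$ be the parity of the index $i$. Let $R$ be an even operator on $V\otimes V$, and write $R_i$ for $R$ acting on the factors $i,i+1$ of a tensor power. We assume

$$R_1R_2R_1=R_2R_1R_2,\qquad R^2=1+\kappa R,\qquad \kappa=Q-Q^{-1},\quad Q\in\mathbb C^\times. \tag{2.1}$$

We also assume skew-invertibility: there is a $\Psi$ such that $\mathrm{Tr}_2(R_{12}\Psi_{23})$ is the flip of the factors 1 and 3. The matrix $D=\mathrm{Tr}_2\Psi_{12}$ is then invertible ([22, Preliminaries] and [16, Section 2]).

Put $\mathrm{Tr}_R\,y=\mathrm{Tr}(Dy)$. We write $\mathrm{Tr}_{R,i}$ for this trace in the $i$-th factor and $\mathrm{Tr}_R$ for the trace over all factors. These are ordinary traces, the signs being contained in $D$. By [16, Section 2],

$$\mathrm{Tr}_{R,2}R=1,\qquad \mathrm{Tr}_{R,2}(R\,y_1R^{-1})=(\mathrm{Tr}_R\,y)\,1,\qquad [R,D\otimes D]=0. \tag{2.2}$$

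The grading enters through the associative Kronecker product

$$(X\boxtimes Y)_{II',JJ'}=(-1)^{|J|(|I'|+|J'|)}X_{IJ}Y_{I'J'}. \tag{2.3}$$

A matrix $X$ on $V^{\otimes k}$ is extended to higher tensor powers as $X\boxtimes1$, which involves no sign.

The superalgebra $\mathcal A$ is generated by the entries $t_{ij}$ of a matrix $T$, of parity $|i|+|j|$. With $T^{(n)}=T^{\boxtimes n}$, its relations and coalgebra maps are

$$RT^{(2)}=T^{(2)}R,\qquad \Delta(t_{ij})=\sum_kt_{ik}\otimes t_{kj},\qquad \epsilon(t_{ij})=\delta_{ij}. \tag{2.4}$$

Each $T^{(n)}$ is multiplicative, that is, it has the same matrix coproduct and counit as $T$.

Let $\mathcal H_n$ be the Hecke algebra, with basis $\sigma_w$, $w\in\mathfrak S_n$. It acts on $V^{\otimes n}$ by $\sigma_w\mapsto R_w$, the product of the $R_i$ along a reduced word. Let $\mathcal S_n\subset\mathrm{End}\,V^{\otimes n}$ be its commutant. The relations of degree $n$ say exactly that $T^{(n)}$ commutes with every $R_i$. Hence there is an algebra isomorphism

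$$\mathcal A^*\cong\prod_{n\ge0}\mathcal S_n,\qquad f\mapsto(f_n),\quad f_n=\pi_n(f)=\langle T^{(n)},f\rangle. \tag{2.5}$$

Tensor products are paired by $\langle a\otimes b,f\otimes g\rangle=\langle a,f\rangle\langle b,g\rangle$. Thus $f_{k+n}=(\pi_k\boxtimes\pi_n)\Delta(f)$ for $f$ in the finite dual $\mathcal A^\circ$.

The quantum supergroup $\mathcal F=Fun_R(GL(V))$ is the Hopf envelope of $\mathcal A$: every bialgebra map from $\mathcal A$ to a Hopf superalgebra factors uniquely through $\mathcal F$. We use the following standard consequences of skew-invertibility ([23]; see [22] for the graded construction). The algebra $\mathcal F$ is generated by the entries of $T$ and $S(T)=T^{-1}$, and it is coquasitriangular. Its finite-dimensional corepresentations $W$, with matrices $T_W$, therefore have duals and a braiding $B_{W,W'}$, and $B_{V,V}=R$. We put $\pi_W(f)=\langle T_W,f\rangle$.

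In place of a Gauss factorization we use relative norms. For a composition $\mu$ of $n$ let

$$N_\mu(X)=\sum_dR_d\,X\,R_{d^{-1}}, \tag{2.6}$$

where $d$ runs over the shortest representatives of the cosets $d\,\mathfrak S_\mu$. Write $N_n=N_{(1,\dots,1)}$. We recall three properties [13].

(a) *Norms are transitive under refinement of $\mu$, and $N_\mu(XY)=N_\mu(X)Y$ for $Y\in\mathcal S_n$.* Transitivity holds because shortest representatives multiply with additive lengths. The second statement is immediate.

(b) *If $X$ commutes with the $R_j$ for $s_j\in\mathfrak S_\mu$, then $N_\mu(X)$ commutes with every $R_i$.* Indeed, either $s_id=ds_j$ with $s_j\in\mathfrak S_\mu$, or $s_id$ is another shortest representative. In the first case the term of $d$ commutes with $R_i$. The remaining terms pair into sums $Y+R_iYR_i$, which commute with $R_i$ by (2.1).

(c) *$N_n(R_iX)=N_n(XR_i)$.* To see this, pair $w$ with $ws_i$. The map $Y\mapsto Y+R_iYR_i$ takes both $R_iX$ and $XR_i$ to $R_iX+XR_i+\kappa R_iXR_i$.

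We also need the notation

$$\rho_k=R_k\cdots R_1,\qquad \rho_k'=R_1\cdots R_k,\qquad y_{\bar k}=\rho_{k-1}\,y_1\,\rho_{k-1}^{-1}, \tag{2.7}$$

with $\rho_0=\rho_0'=1$, and the Jucys–Murphy elements

$$J_k=\rho_{k-1}\rho'_{k-1}=1+\kappa\hat J_k,\qquad \hat J_1=0,\qquad \hat J_{k+1}=R_k\hat J_kR_k+R_k. \tag{2.8}$$

The $J_k$ commute with each other, and $R_i$ commutes with $J_k$ for $k\ne i,i+1$. The product $\theta_k=J_1\cdots J_k$ commutes with $R_1,\dots,R_{k-1}$.

Our new variables are the *shifted powers* of $T$, defined by

$$P_0=1,\qquad P_{k+1}=T\boxtimes P_k-\rho'_k\,P_k\,\rho_k. \tag{2.9}$$

For the graded flip, $P_k=(T-1)^{\boxtimes k}$. In general they obey the Newton expansion

$$T^{(n)}=\sum_{k=0}^nN_{(k,n-k)}(P_k). \tag{2.10}$$

To prove it, label the representatives for $(k,n+1-k)$ by the subsets $I=d\{1,\dots,k\}=\{i_1<\dots<i_k\}$. The length of $d$ is $\sum_a(i_a-a)$. If $1\in I$, then $d$ fixes 1. Otherwise $d=d's_1\cdots s_k$, where $d'$ fixes 1 and the lengths add. Writing $N'$ for norms in the factors $2,\dots,n+1$, we get

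$$N_{(k,n+1-k)}(X)=N'_{(k-1,n+1-k)}(X)+N'_{(k,n-k)}(\rho'_kX\rho_k). \tag{2.11}$$

Terms with a negative index are omitted, here and below. Put $X=P_k$ and sum over $k$. By (2.9) and induction on $n$,

$$\sum_kN_{(k,n+1-k)}(P_k)=\sum_kN'_{(k,n-k)}(T\boxtimes P_k)=T\boxtimes T^{(n)}. \tag{2.12}$$

This proves (2.10). Induction using (b) now gives $P_k\in\mathcal A\otimes\mathcal S_k$.

The recursion has the closed solution

$$P_k=\sum_{j=0}^k(-1)^jN_{(k-j,j)}\bigl(T^{(k-j)}\boxtimes\theta_j\bigr). \tag{2.13}$$

Indeed, the product $X*Y=N_{(k,l)}(X\boxtimes Y)$ is associative by (a). Since $R_iJ_iR_i=J_{i+1}$, the term labelled by $I$ in $N_{(j,k-j)}(\theta_j)$ is $\prod_{i\in I}J_i$. As $J_1=1$, it follows that

$$\sum_j(-1)^j\,\theta_j*1_{V^{\otimes(k-j)}}=\prod_{i=1}^k(1-J_i)=0\qquad(k\ge1).$$

The right side of (2.13) therefore satisfies (2.10), and (2.10) determines the $P_k$ uniquely.

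Choose homogeneous bases $\{x_{k\alpha}\}$ of the $\mathcal S_k$ and write

$$P_k=\sum_\alpha p_{k\alpha}\otimes x_{k\alpha}. \tag{2.14}$$

The highest-degree part of $P_k$ is $T^{(k)}$. By (2.5), *the $p_{k\alpha}$ form a basis of $\mathcal A$.* We turn next to its dual basis.

## 3. $Fun_R(GL(V))$–$U_R(gl(V))$ duality and the universal $\mathcal T$-matrix

For $x\in\mathcal S_k$ define $u_k(x)\in\mathcal A^*$ by

$$u_k(x)_n=N_{(k,n-k)}(x)\quad(n\ge k),\qquad u_k(x)_n=0\quad(n<k). \tag{3.1}$$

Since $u_k(x)_k=x$, every $f\in\mathcal A^*$ has a unique expansion $f=\sum_ku_k(x_k)$, finite in each degree. Pairing (2.10) with $f$ shows that $x_k=\langle P_k,f\rangle$. Taking $f=u_l(x_{l\beta})$ gives

$$\langle p_{k\alpha},u_l(x_{l\beta})\rangle=\delta_{kl}\,\delta_{\alpha\beta}. \tag{3.2}$$

*Thus the $u_k(x_{k\alpha})$ are the dual basis, for every $Q$.* Let $\mathcal U=\bigoplus_ku_k(\mathcal S_k)$ be their span, and $\mathcal U_{\le l}$ the part with $k\le l$.

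The product and the coproduct both come from a Mackey decomposition. Let $y\in\mathcal S_l$. Sort the $l$-element subsets of $\{1,\dots,k+n\}$ by the number $j$ of their elements exceeding $k$. Let $w\in\mathfrak S_{k+j}$ move the block $l-j+1,\dots,l$ to $k+1,\dots,k+j$ and preserve the order of the other positions.

The representatives with a given $j$ are the products $d'd''w$, with additive lengths. Here $d'$ is a representative for $(l-j,k-l+j)$ in the first $k$ positions, and $d''$ is one for $(j,n-j)$ in the last $n$. Hence

$$u_l(y)_{k+n}=\sum_{j=0}^lN^{>k}_{(j,n-j)}\bigl(Y^k_j(y)\bigr), \tag{3.3}$$

where $N^{>k}$ acts in the last $n$ factors and

$$Y^k_j(y)=N_{(l-j,\,k-l+j)}\bigl(R_w\,y\,R_{w^{-1}}\bigr)\in\mathrm{End}\,V^{\otimes(k+j)}. \tag{3.4}$$

The norm in (3.4) acts in the first $k$ factors. The block braids $R_w$ and $R_{w^{-1}}$ intertwine the generators within each block. So $R_wyR_{w^{-1}}$ commutes with the Hecke algebra of the composition $(l-j,k-l+j,j)$, and (b) gives $Y_j^k(y)\in\mathcal S_k\boxtimes\mathcal S_j$.

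Now multiply (3.3) on the left by $x\in\mathcal S_k$ and apply $N_{(k,n)}$. Property (a) yields the multiplication rule

$$u_k(x)\,u_l(y)=\sum_{j=0}^lu_{k+j}\Bigl(N_{(k,j)}\bigl(x\,Y^k_j(y)\bigr)\Bigr). \tag{3.5}$$

*Therefore $\mathcal U$ is a filtered subalgebra of $\mathcal A^*$*, with unit $u_0(1)$.

To express this basis through generators, put $\gamma_k(X)=u_k(N_k(X))$ for $X\in\mathrm{End}\,V^{\otimes k}$. For $y\in\mathrm{End}\,V$, equation (3.3) reads

$$u_1(y)_{k+n}=u_1(y)_k+N^{>k}_{(1,n-1)}(\rho_ky_1\rho_k').$$

Multiplying by $X$ and applying $N_{(1^k,n)}$ gives

$$\gamma_k(X)\,u_1(y)=\gamma_k\bigl(X\,u_1(y)_k\bigr)+\gamma_{k+1}\bigl(X\,y_{\overline{k+1}}\,J_{k+1}\bigr). \tag{3.6}$$

As $D$ is invertible, there are unique matrices $C_k$ over $\mathcal U$ such that

$$\mathrm{Tr}_R(XC_k)=\gamma_k(X)\quad\text{for all }X. \tag{3.7}$$

By (c) and (2.2), $C_k$ commutes with $R_1,\dots,R_{k-1}$. We take as generators the entries of $L=C_1$, namely $L_{ij}=u_1(D^{-1}e_{ji})$, where the $e_{ij}$ are matrix units. *In products of matrices over $\mathcal U$, the entries are multiplied in the opposite algebra $\mathcal U^{\rm op}$, without signs.*

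Two partial traces are needed:

$$\mathrm{Tr}_{R,k+1}\,y_{\overline{k+1}}=(\mathrm{Tr}_R\,y)\,1,\qquad \mathrm{Tr}_{R,k+1}\bigl(y_{\overline{k+1}}\,\hat J_{k+1}\bigr)=u_1(y)_k. \tag{3.8}$$

The first follows by iterating (2.2), and by linearity it holds for $y$ with entries in any algebra. For the second, (2.1) and (2.8) give

$$y_{\overline{k+1}}\,\hat J_{k+1}=R_k\,y_{\bar k}\hat J_k\,R_k^{-1}+R_k\,y_{\bar k}J_k.$$

By (2.2) its partial trace is $\mathrm{Tr}_{R,k}(y_{\bar k}\hat J_k)+y_{\bar k}J_k$. Induction finishes the proof, because $u_1(y)_k=\sum_{i\le k}y_{\bar i}J_i$.

The first identity in (3.8) also gives

$$\mathrm{Tr}_R\bigl(Xy_{\overline{k+1}}\;y'_{\overline{k+1}}X'\bigr)=\mathrm{Tr}_R(XX')\,\mathrm{Tr}_R(yy').$$

The right side is a nondegenerate form, so the map $X\otimes y\mapsto Xy_{\overline{k+1}}$ is injective. By dimension, the products $Xy_{\overline{k+1}}$ span $\mathrm{End}\,V^{\otimes(k+1)}$.

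Using (3.7) and (3.8), we rewrite (3.6) as

$$\mathrm{Tr}_R\Bigl(Xy_{\overline{k+1}}\bigl(L_{\overline{k+1}}C_k-\hat J_{k+1}C_k-J_{k+1}C_{k+1}\bigr)\Bigr)=0. \tag{3.9}$$

This holds for all $X$ and $y$, so

$$C_{k+1}J_{k+1}=\bigl(L_{\overline{k+1}}-\hat J_{k+1}\bigr)C_k. \tag{3.10}$$

Iteration gives the Capelli product

$$\theta_kC_k=K_k:=(L_{\bar k}-\hat J_k)\cdots(L_{\bar2}-\hat J_2)\,L_{\bar1}. \tag{3.11}$$

For $k=2$, the fact that $K_2$ commutes with $R$ is the modified reflection equation

$$R^{-1}L_1R^{-1}L_1-L_1R^{-1}L_1R^{-1}=R^{-1}L_1-L_1R^{-1}. \tag{3.12}$$

By (3.6) and (3.11), the entries of $L$ generate the subalgebra $\bigoplus_k\gamma_k(\mathrm{End}\,V^{\otimes k})$. The image of $N_k$ is an ideal of $\mathcal S_k$. By the Gaschütz–Ikeda lemma [24, Section 7.1], it contains 1 exactly when $V^{\otimes k}$ is a projective $\mathcal H_k$-module. *So the dual basis is polynomial in $L$ if and only if all the $V^{\otimes k}$ are projective.*

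Call $Q$ *regular* if $[n]=Q^{n-1}+Q^{n-3}+\dots+Q^{1-n}$ is nonzero for all $n\ge1$. This means that $Q^2=1$ or that $Q$ is not a root of unity. The Hecke algebras are then semisimple, and the projectivity condition holds.

*For regular $Q$, the relations (3.12) are a presentation of $\mathcal U^{\rm op}$.* To see this, let $\mathcal M$ be the algebra they define, filtered by degree. In $\mathrm{gr}\,\mathcal M$ the matrix $R_1$ commutes with $L_{\bar2}L_{\bar1}$. Conjugation by $\rho_{i-1}R_i\cdots R_2$ shows that $R_i$ commutes with $L_{\overline{i+1}}L_{\bar i}$. By the braid relations it commutes with the other $L_{\bar j}$. The entries of $L_{\bar k}\cdots L_{\bar1}$ therefore span a space of dimension at most $\dim\mathcal S_k$.

These entries span all of $\mathrm{gr}_k\mathcal M$. This follows by induction from (3.8), which gives

$$\mathrm{Tr}_R\bigl(Xy_{\overline{k+1}}L_{\overline{k+1}}G\bigr)=\mathrm{Tr}_R(yL)\,\mathrm{Tr}_R(XG)$$

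for any matrix $G$ over $\mathcal M$ on $V^{\otimes k}$. Thus $\dim\mathcal M_{\le k}\le\dim\mathcal U_{\le k}$, and the surjection $\mathcal M_{\le k}\to\mathcal U_{\le k}$ supplied by (3.11) is bijective.

We now let $Q$ be arbitrary again and derive the coalgebra maps. For fixed $j$, the sequence $(Y_j^k(y))_{k\ge0}$ is an element $Y_j(y)$ of $\mathcal A^*\otimes\mathcal S_j$. Equations (3.1) and (3.3) say that $\mathcal U\subset\mathcal A^\circ$ and

$$\Delta(u_l(y))=\sum_{j=0}^l(\mathrm{id}\otimes u_j)\,Y_j(y),\qquad \epsilon(u_l(y))=0\quad(l\ge1). \tag{3.13}$$

List the basis of $\mathcal U_{\le l}$ by increasing degree as $f_0=1,f_1,\dots$. Then $\Delta(f_a)=\sum_bM_{ab}\otimes f_b$. By coassociativity $M$ is a multiplicative matrix over $\mathcal A^\circ$. It is block triangular, and $M_{a0}=f_a$.

For the antipode we must extend these functionals to $\mathcal F$. In a finite-dimensional quotient algebra of $\mathcal F$, the entries of $T^{-1}$ lie in the subalgebra generated by those of $T$. Hence restriction embeds $\mathcal F^\circ$ in $\mathcal A^\circ$.

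By (3.4), the diagonal block of $M$ in degree $j$ is read from the map

$$y\longmapsto B_{X,W}\,(y\boxtimes1)\,B_{W,X}=\sum_\beta\pi_W\bigl(\Theta_\beta(y)\bigr)\boxtimes e_\beta, \tag{3.14}$$

where $X=V^{\otimes j}$, $W=V^{\otimes k}$, and $\{e_\beta\}$ is a basis of $\mathrm{End}\,X$. The braiding is induced by a bilinear form on $\mathcal F$. So (3.14), taken for all corepresentations $W$, defines functionals $\Theta_\beta(y)$ on $\mathcal F$. The hexagon identities say that the matrix $\Theta_{\alpha\beta}=\Theta_\beta(e_\alpha)$ is multiplicative. The diagonal blocks of $M$ therefore have entries in $\mathcal F^\circ$.

Let $\mathcal B\subset\mathcal A^\circ$ be the bialgebra generated by $\mathcal F^\circ$ and the entries of all the matrices $M$. It is spanned by the entries of Kronecker products that are multiplicative and block triangular, with diagonal blocks over $\mathcal F^\circ$. Its coradical therefore lies in the Hopf superalgebra $\mathcal F^\circ$.

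A linear map from a coalgebra to an algebra is convolution invertible if its restriction to the coradical is [25, Lemma 14]. Applied to the identity map, this shows that $\mathcal B$ has an antipode. The evaluation map $\mathcal A\to\mathcal B^\circ$ then factors through $\mathcal F$, which extends every element of $\mathcal B$ to an element of $\mathcal F^\circ$.

*Hence $\mathcal U$ is a subalgebra of $\mathcal F^\circ$ with $\Delta(\mathcal U)\subset\mathcal F^\circ\otimes\mathcal U$.* We define $U_R(gl(V))$ as the Hopf superalgebra it generates. The antipode is $S(M)=M^{-1}$. In degree one,

$$\Delta(u_1(e_\alpha))=u_1(e_\alpha)\otimes1+\sum_\beta\Theta_{\alpha\beta}\otimes u_1(e_\beta),\qquad S(u_1(e_\alpha))=-\sum_\beta(\Theta^{-1})_{\alpha\beta}\,u_1(e_\beta). \tag{3.15}$$

It remains to prove nondegeneracy on $\mathcal F$. By (3.2), $\mathcal U$ separates $\mathcal A$, so $\mathcal A$ embeds in $\mathcal F$ (for regular $Q$ this embedding is known; see [26]). Let $\mathcal I\subset\mathcal F$ be the annihilator of $\mathcal U$. It is a left ideal by (3.13), and $\mathcal I\cap\mathcal A=0$. We shall multiply any element of $\mathcal I$ into $\mathcal A$.

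Since $n!>(\dim V)^{2n}$ for large $n$, there is a least $k\geq1$ for which $\mathcal H_{k+1}$ acts unfaithfully on $V^{\otimes(k+1)}$. The coefficient of 1 in $\sigma_v\sigma_{w^{-1}}$ is $\delta_{vw}$, so the kernel contains an element whose coefficient of 1 is nonzero. Decompose it along $\mathcal H_{k+1}=\mathcal H_k\oplus\mathcal H_k\sigma_{s_k}\mathcal H_k$. This gives an identity

$$\phi\otimes1_V=\sum_s(g_s\otimes1)\,R_k\,(g_s'\otimes1),$$

where $\phi,g_s,g'_s$ are intertwiners of $V^{\otimes k}$. Moreover $\phi\ne0$, by the minimality of $k$.

Let $\mathrm{ev}:V\otimes V^*\to\mathbb C$ be the evaluation. In a braided category $\mathrm{ev}'=\mathrm{ev}\circ B_{V^*,V}$ is again a duality pairing. Let $\mathrm{coev}':\mathbb C\to V\otimes V^*$ be its coevaluation. Naturality of the braiding gives

$$(1\otimes\mathrm{ev})(R\otimes1)(1\otimes B_{V^*,V})=\mathrm{ev}\otimes1.$$

Tensor the identity for $\phi$ with $1_{V^*}$, precompose with $1\otimes B_{V^*,V}$, and apply $1\otimes\mathrm{ev}$. The result is

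$$\phi\otimes\mathrm{ev}'=\sum_sg_s\,(1\otimes\mathrm{ev}\otimes1_V)\,(g'_s\otimes1\otimes1).$$

Removing $\mathrm{ev}'$ by means of $\mathrm{coev}'$, we obtain

$$\phi\otimes1_{V^*}=\sum_s(g_s\otimes1)\bigl(1_{V^{\otimes(k-1)}}\otimes(\mathrm{coev}'\circ\mathrm{ev})\bigr)(g'_s\otimes1). \tag{3.16}$$

The right side factors through a sum of copies of $V^{\otimes(k-1)}$. So $Z=\mathrm{im}\,\phi$ is a nonzero corepresentation for which the matrix elements of both $Z$ and $Z\otimes V^*$ lie in $\mathcal A$.

The matrix elements of tensor products of copies of $V$ and $V^*$ span $\mathcal F$, and the braiding allows the factors to be reordered. Thus for any $f\in\mathcal F$ and large $r$, all entries of $T_{Z^{\otimes r}}\,f$ lie in $\mathcal A$. If $f\in\mathcal I$, they lie in $\mathcal I\cap\mathcal A=0$. As $T_{Z^{\otimes r}}$ is invertible, $f=0$.

*For every $Q$, the Hopf pairing of $Fun_R(GL(V))$ with $U_R(gl(V))$ is therefore doubly nondegenerate, and $\mathcal U$ alone separates $Fun_R(GL(V))$.*

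We can now write down the dual form. The space $\mathcal U^*$ consists of the formal series in the $p_{k\alpha}$, and we have just shown that it contains $\mathcal F$. Equations (1.1) and (3.2) give

$$\boxed{\ \mathcal T=\sum_{k\ge0}(\mathrm{id}\otimes u_k)(P_k),\qquad(\mathrm{id}\otimes\pi_W)\,\mathcal T=T_W\ } \tag{3.17}$$

for every $Q$ and every finite-dimensional corepresentation $W$ of $\mathcal F$. The second equality holds in $\mathcal U^*$, because both sides pair with $f\in\mathcal U$ to give $\pi_W(f)$. For $W=V^{\otimes n}$ the series stops at $k=n$. If $R$ equals the graded flip up to terms of order $\hbar$, then (2.9) shows that $P_k$ has order at least $k$ jointly in $\hbar$ and $T-1$. In that case (3.17) is also a formal power series in the usual sense.

For regular $Q$ we can sum each term over Young diagrams. For each $\lambda\vdash k$ choose one standard tableau. Let $c_i$ be the content (column minus row) of the box containing $i$, and put $c(\lambda)=\sum_ic_i$. Let $e_\lambda$ be the primitive idempotent of the tableau, and $z_\lambda$ the central idempotent of $\lambda$. The Jucys–Murphy eigenvalues [16,19], the Schur relations and the hook formula for Schur elements [24, Sections 7.2 and 10.5] read

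$$e_\lambda\hat J_i=Q^{c_i}[c_i]\,e_\lambda,\qquad e_\lambda\theta_k=Q^{2c(\lambda)}e_\lambda,\qquad N_k(e_\lambda)=\omega_\lambda z_\lambda,\qquad \omega_\lambda=Q^{c(\lambda)}\prod_{b\in\lambda}[h_b]. \tag{3.18}$$

Here $h_b$ is the hook length of the box $b$, and $[-n]=-[n]$.

Since $\sum_\lambda z_\lambda=1$ and $P_k$ commutes with $\mathcal H_k$, we have $P_k=\sum_\lambda\omega_\lambda^{-1}N_k(P_ke_\lambda)$. Then (3.7) and (3.11) give

$$(\mathrm{id}\otimes u_k)(P_k)=\sum_{\lambda\vdash k}\omega_\lambda^{-1}Q^{-2c(\lambda)}\,\mathrm{Tr}_R(P_k\,e_\lambda K_k).$$

Each $\hat J_i$ commutes with $L_{\bar j}$ for $j>i$. So $\hat J_k,\hat J_{k-1},\dots$ can in turn be moved onto $e_\lambda$ and replaced by their eigenvalues. *For every skew-invertible Hecke symmetry with regular $Q$ we obtain*

$$\boxed{\ \mathcal T=\sum_{k\ge0}\ \sum_{\lambda\vdash k}\frac{Q^{-3c(\lambda)}}{\prod_{b\in\lambda}[h_b]}\ \mathrm{Tr}_R\Bigl(P_k\,e_\lambda\,\bigl(L_{\bar k}-Q^{c_k}[c_k]\bigr)\cdots\bigl(L_{\bar1}-Q^{c_1}[c_1]\bigr)\Bigr)\ } \tag{3.19}$$

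The entries of $P_k$ stand in the first tensor factor and those of $L$ in the second. The series begins $1+\mathrm{Tr}_R((T-1)L)+\cdots$.

As a check, take $V$ even and one-dimensional, with $R=Q$ and $T=a$. Then $\pi_n(L)=Q^n[n]$, and (3.19) becomes Newton's interpolation formula

$$a^n=\sum_k\binom nk_{Q^2}\prod_{i=0}^{k-1}\bigl(a-Q^{2i}\bigr).$$

The case of [2] has $V=\mathbb C^{1|1}$ and $Q^2=pq$. In the basis $11,12,21,22$,

$$R=\begin{pmatrix}Q&0&0&0\\0&0&Q/q&0\\0&Q/p&\kappa&0\\0&0&0&-Q^{-1}\end{pmatrix},\qquad D=Q^{-1}\begin{pmatrix}1&0\\0&-1\end{pmatrix}. \tag{3.20}$$

For $pq\ne-1$, (2.4) gives exactly the relations (2.2) of [2]. Let $H,\tilde H,E_\pm$ be the generators of [2], and put $\hat n=H+\tilde H$. Then

$$\begin{aligned}u_1(e_{11})&=\frac{Q^{2H}-1}{Q^2-1},\qquad u_1(e_{12})=p^{1-\hat n}E_+Q^{2H},\qquad u_1(e_{21})=Q^{2H}E_-,\\ u_1(1)&=Q^{-2\tilde H}\Bigl(\frac{Q^{2\hat n}-1}{Q^2-1}+(Q^2-1)\,q^{\hat n-1}E_-E_+\Bigr),\end{aligned} \tag{3.21}$$

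with limits understood at $Q^2=1$. To verify this, note that by (3.3) the map $u_1$ is determined by $u_1(y)_0=0$ and

$$u_1(y)_{n+1}=y\boxtimes1+(\mathrm{id}\boxtimes\pi_nu_1)(Ry_1R).$$

The right sides of (3.21) satisfy this recursion, as one sees by substituting (3.20) and the coproducts of [2]. In these, $H$ and $\tilde H$ are primitive, $\Delta E_+=E_+\otimes p^{\hat n}+1\otimes E_+$ and $\Delta E_-=E_-\otimes1+q^{-\hat n}\otimes E_-$. The product formula (3.29) of [2] and the series (3.17) both reduce to $T^{(n)}$ under every $\pi_n$. In this sense the former is the resummation of the latter for the matrix (3.20).

For an involutive symmetry, $Q=1$, we have $\theta_k=1$ and $N_k(P_k)=k!\,P_k$. The dual form then takes the exponential shape

$$\mathcal T=\sum_{k\ge0}\frac1{k!}\,\mathrm{Tr}_R(P_kK_k). \tag{3.22}$$

In particular, the universal $\mathcal T$-matrix of the two-parameter Jordanian $GL(2)$, whose absence was noted in [9], is (3.22) with

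$$R=\begin{pmatrix}1&-h&h&gh\\0&0&1&g\\0&1&0&-g\\0&0&0&1\end{pmatrix},\qquad D=\begin{pmatrix}1&-g-h\\0&1\end{pmatrix}. \tag{3.23}$$

## 4. Conclusion

For every skew-invertible Hecke symmetry, the shifted powers of $T$ and the relative norms (3.1) give dual bases. They lead to a nondegenerate Hopf duality and to the universal $\mathcal T$-matrix (3.17) at all values of the Hecke parameter. At regular values the dual basis is polynomial in generators obeying (3.12), and $\mathcal T$ is the hook series (3.19), which requires only the matrix $R$ as input. This supplies an explicit dual form for all nonstandard quantum groups and supergroups of Hecke type. We have not decided which of these series can be resummed into products of one-variable $q$-exponentials. The method uses the quadratic relation (2.1), so it does not cover the orthosymplectic series.
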